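\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\per}{{\rm per}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the stability criterion in the NLS--IDD model]
{A short proof of the stability criterion for periodic waves
with intensity--dependent dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Natali, Pelinovsky, and Wang proved that the energetic stability of standing
periodic waves in the nonlinear Schr\"odinger equation with intensity--dependent
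dispersion is decided by the monotonicity of the mass as a function of the
frequency. We give a short and self-contained proof of their theorem for both
families of waves and all admissible periods and frequencies. The main step is
one differential identity, which determines the sign of the Wronskian of the
profile and its derivative with respect to the amplitude. This sign gives both
the monotonicity of the period function and the positivity of the Hessian on a
hyperplane. Chicone's criterion, bifurcation theory, and Floquet theory are not
needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation with
intensity--dependent dispersion (NLS--IDD),
\begin{equation}\label{NLS}
iu_t+(1-|u|^2)u_{xx}+|u|^2u=0,
\end{equation}
for a complex function $u=u(t,x)$ with period $L>0$ in $x$.

\subsection{Background and motivations}

Equation \eqref{NLS} is a continuum limit of the Salerno lattice. Its smooth
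solitary waves were investigated by Kevrekidis, Pelinovsky, and Ross \cite{KPR}.
Natali, Pelinovsky, and Wang \cite{NPW} constructed two families of periodic
waves and found a necessary and sufficient condition for their energetic
stability. Theirs is the only earlier proof of this criterion that we know.

The hardest step in \cite{NPW} is to show that the period of the positive waves
increases with the energy. The authors apply Chicone's criterion \cite{Chicone},
which leads to an inequality in two variables involving logarithms and
polynomials. They prove it by a fourth-order Taylor expansion, bounds on the
logarithm, and a case analysis. The waves themselves come from local and global
bifurcation theory, and the Morse indices from Floquet theory.

Other sufficient conditions for a monotone period are due to Schaaf
\cite{Schaaf} and to Chow and Wang \cite{CW}. For the power nonlinearity,
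Yagasaki \cite{Yagasaki} verified Chicone's criterion and Benguria, Depassier,
and Loss \cite{BDL} simplified the verification, while Natali and Alves
\cite{NA} approached the period function through the linearized operator.

{\em Our aim is to prove the stability theorem of \cite{NPW}, together with the
existence and monotonicity theorems behind it, using only Sturm's theorems, the
implicit function theorem, and one explicit test function.}

\subsection{Main results}

We regard the space $H^1_\per$ of complex $L$-periodic functions as a real
Hilbert space, and write
$$
\langle u,v\rangle={\rm Re}\int_0^L u\bar v\,dx,\qquad
\|u\|^2=\int_0^L(|u'|^2+|u|^2)\,dx .
$$
The conserved energy and mass of \eqref{NLS},
$$
H(u)=\|u\|^2+\int_0^L\log(1-|u|^2)\,dx,\qquad
Q(u)=-\int_0^L\log(1-|u|^2)\,dx,
$$
are smooth on the open set $\{\|u\|_{L^\infty}<1\}$ of $H^1_\per$.
Let $\omega<1$ and $\mu=1-\omega$. A standing wave $e^{i\omega t}\phi(x)$ with
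real profile $|\phi|<1$ corresponds to a critical point of
$G_\omega=H+\omega Q$, that is, to a solution of
\begin{equation}\label{ode}
\phi''=\frac{\omega-\phi^2}{1-\phi^2}\,\phi=\phi-\frac{\mu\phi}{1-\phi^2}
=-V'(\phi),
\end{equation}
where $V(\phi)=\frac12(\omega-\phi^2)+\frac{\mu}{2}\log\frac{\mu}{1-\phi^2}$.

The quantity $\cE=\frac12(\phi')^2+V(\phi)$ is constant along solutions. Put
$\cE_\omega=V(0)$. For $\omega\in(0,1)$, each level $\cE\in(0,\cE_\omega)$
contains one positive periodic orbit, which surrounds the center
$(\sqrt\omega,0)$. We call it an {\em even orbit}. For $\omega<1$, each level
$\cE>\cE_\omega$ is a single sign-changing periodic orbit, which we call an
{\em odd orbit}. The minimal period of either orbit is denoted by
$T(\cE,\omega)$. The three theorems below contain Theorems 1.1, 1.3, and 1.4
of \cite{NPW}.

\begin{theorem}\label{th-existence}
Let $L>0$, $\omega_L=\frac{2\pi^2}{L^2+2\pi^2}$, and
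$\Omega_L=-\frac{4\pi^2}{L^2}$. Equation \eqref{ode} has the following smooth
solutions of minimal period $L$, along with all their translates:
\begin{itemize}
\item for $\omega\in(\omega_L,1)$, an {\em even wave}, with $0<\phi<1$ and
$\phi(-x)=\phi(x)$;
\item for $\omega\in(\Omega_L,1)$, an {\em odd wave}, with $|\phi|<1$ and
$\phi(x)=-\phi(-x)=\phi(\frac L2-x)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-period}
On each family of orbits, $T$ is real analytic in $(\cE,\omega)$. It satisfies
$\partial_\cE T>0$ on the even orbits and $\partial_\cE T<0$ on the odd orbits.
\end{theorem}

In particular, each wave is unique up to translation. We write $\phi_\omega$, or
simply $\phi$, for the even wave with its maximum at $0$ or the odd wave with
its maximum at $L/4$. The second variation of $G_\omega$ at $\phi$ in the
direction $h=p+iq$ is twice the quadratic form
$$
\langle\cL h,h\rangle=\langle\cL_+p,p\rangle+\langle\cL_-q,q\rangle,
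$$
where
$$
\cL_+=-\partial_x^2+1-\mu\frac{1+\phi^2}{(1-\phi^2)^2},\qquad
\cL_-=-\partial_x^2+1-\frac{\mu}{1-\phi^2}.
$$
The space $X$ of perturbations and the space $K$ of symmetry modes are
$$
\begin{array}{lll}
X=H^1_\per, & K={\rm span}_\R\{i\phi,\phi'\} & \text{for the even wave},\\[3pt]
X=\mathcal Y, & K={\rm span}_\R\{i\phi\} & \text{for the odd wave}.
\end{array}
$$
Here $\mathcal Y\subset H^1_\per$ consists of the functions that are odd about
$L/2$, or equivalently about $0$. The {\em symmetry orbit} of $\phi$ consists of
the functions $e^{i\theta}\phi(\cdot+\xi)$, with $\xi=0$ for the odd wave.
The tangent space to the mass constraint is
$$
X_0=\{h\in X:\ \langle g,h\rangle=0\},\qquad g=\frac{\phi}{1-\phi^2}.
$$

\begin{theorem}\label{th-stability}
Fix $L>0$ and consider either the even waves for $\omega\in(\omega_L,1)$ or the
odd waves for $\omega\in(\Omega_L,1)$. The map
$\omega\mapsto\phi_\omega\in H^1_\per$ is $C^1$, the mass
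$N(\omega)=Q(\phi_\omega)$ is real analytic, and the following hold at every
$\omega$.
\begin{itemize}
\item[(a)] The form $\langle\cL h,h\rangle$ is nonnegative on $X_0$ and vanishes
there exactly on $K$ if and only if $N'(\omega)>0$.
\item[(b)] The inequality $H(u)>H(\phi)$ holds for all $u\in X$ near $\phi$ that
satisfy $Q(u)=Q(\phi)$ and lie off the symmetry orbit of $\phi$ if and only if
$N$ is strictly increasing in a neighborhood of $\omega$.
\end{itemize}
\end{theorem}

\begin{remark}
The criterion of \cite{NPW} says that $\phi$ is a constrained local minimizer,
degenerate only through the symmetries, exactly when the mass increases. In
\cite[Section 5]{NPW} this is proved in the form (a). Part (b) adds the
corresponding statement for the functional $H$ itself, including frequencies at
which $N'(\omega)=0$. We do not address the conjecture of \cite{NPW} on the sign
of $N'$.
\end{remark}

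\subsection{Methodology and organization of the paper}

Section \ref{sec-2} obtains Theorem \ref{th-existence} from the limits of $T$ and
the intermediate value theorem. Section \ref{sec-3} proves Theorem
\ref{th-period} by finding the sign of a Wronskian. Its key step, Lemma
\ref{lem-key}, replaces Chicone's criterion and its verification. Section
\ref{sec-4} uses the same sign to complete squares in the Hessian, and Section
\ref{sec-5} deduces Theorem \ref{th-stability}.

The new ingredient is the identity \eqref{key}; the surrounding techniques are
classical. Comparing the variation of a solution with test functions built from
that solution is familiar from uniqueness proofs such as Kwong's \cite{Kwong}.
A recent argument of this type, also based on Wronskians, is in \cite{NP}. The
search for a test function with a residual cubic in $\phi'$ was suggested by
Sabatini's treatment of Li\'enard centers \cite{Sabatini}. Section \ref{sec-5}
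follows the slope argument of Vakhitov and Kolokolov \cite{VK} and of Grillakis,
Shatah, and Strauss \cite{GSS}. The restriction to $\mathcal Y$, which we take
from \cite{NPW}, goes back to Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH}. None of
the results of these papers is used in the proofs.

\section{Existence of periodic waves}\label{sec-2}

\subsection{Preliminary facts}

Given an even or odd orbit, let $M$ be its maximum, so that $\cE=V(M)$ and
$V'(M)>0$. In Sections \ref{sec-2} and \ref{sec-3}, $\phi=\phi(x;M,\omega)$
denotes the solution of \eqref{ode} with $\phi(0)=M$ and $\phi'(0)=0$. It is
analytic in $(x,M,\omega)$. By uniqueness for \eqref{ode}, it is even about each
zero of $\phi'$ and odd about each zero of $\phi$. With $\ell=T/2$, we have
\begin{equation}\label{shape}
\phi'(0)=\phi'(\ell)=0,\qquad \phi'<0\ \text{ on }(0,\ell),\qquad
\phi''(0)<0<\phi''(\ell).
\end{equation}
On an odd orbit, the first positive zero of $\phi$ is $T/4$. Since $\ell$ is a
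simple zero of $\phi'$, the implicit function theorem shows that $T$ is analytic
in $(M,\omega)$, and hence in $(\cE,\omega)$.

\subsection{Existence of even and odd periodic waves}

\begin{proof}[Proof of Theorem \ref{th-existence}]
Let $\omega\in(0,1)$. As $\cE\to\cE_\omega$ from either side, the orbits approach
the saddle point $(0,0)$, so $T\to\infty$. As $\cE\to0$, the period of the even
orbits tends to
$$
\frac{2\pi}{\sqrt{V''(\sqrt\omega)}}=\pi\sqrt{\frac{2(1-\omega)}{\omega}},
$$
which is less than $L$ when $\omega>\omega_L$. By continuity, some even orbit has
period $L$.

Now consider the odd orbits. If $\omega\le0$ and $\cE\downarrow\cE_\omega$, then
$M\to0$, and $\phi''+k(x)\phi=0$ with $k\to|\omega|$ uniformly. Sturm comparison
gives $T\to2\pi/\sqrt{|\omega|}$, read as $\infty$ for $\omega=0$. Thus, for
every $\omega\in(\Omega_L,1)$, we have $T>L$ when $\cE$ is close to $\cE_\omega$.

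Finally, let $\cE\to\infty$, so that $M\to1$. For small $\delta>0$ we have
$\phi''\le-1$ wherever $\phi\ge1-\delta$. Hence $\phi$ falls from $M$ to
$1-\delta$ over a distance at most $\sqrt{2\delta}$. It then crosses
$[0,1-\delta]$ with speed $\sqrt{2(\cE-V(\phi))}$, which tends to infinity
uniformly. Therefore $\limsup T\le4\sqrt{2\delta}$ for every small $\delta$, so
$T\to0$. Some odd orbit thus has period $L$, and $\phi(x-L/4)$ has the required
symmetries.
\end{proof}

\section{Monotonicity of the period function}\label{sec-3}

Equation \eqref{ode} gives
\begin{equation}\label{basic}
\cL_+\phi'=0,\qquad \cL_-\phi=0,\qquad
\cL_+\phi=-\frac{2\mu\phi^3}{(1-\phi^2)^2}.
\end{equation}
The function $v=\partial_M\phi$ solves $\cL_+v=0$ with $v(0)=1$ and $v'(0)=0$.
By \eqref{shape} and Sturm's separation theorem, {\em every solution of
$\cL_+f=0$ with $f(0)>0$ has exactly one zero in $[0,\ell]$; this zero is
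interior, and $f$ is negative after it}. This applies in particular to $v$.

For both families we use the Wronskian $w=\phi v'-\phi'v$. By \eqref{basic},
\begin{equation}\label{wronskian}
w'=-\frac{2\mu\phi^3}{(1-\phi^2)^2}\,v,\qquad w(0)=0 .
\end{equation}

\subsection{Monotonicity for even periodic waves}

\begin{lemma}\label{lem-key}
On every even orbit, $w<0$ on $(0,\ell]$. In particular, $v'(\ell)<0$.
\end{lemma}

\begin{proof}
Put $s=\phi^2\in(0,1)$ and $y=v/\phi$. Then
\begin{equation}\label{system}
y'=\frac ws,\qquad w'=-\frac{2\mu s^2}{(1-s)^2}\,y .
\end{equation}
We compare $(w,y)$ with the pair
$$
\alpha=\frac{\phi\phi'}{(1-s)^{2/3}},\qquad \beta=A(s)+B(s)(\phi')^2,
$$
where
$$
A(s)=(1-s)^{1/3}\,\frac{\omega-s}{s},\qquad
B(s)=(1-s)^{1/3}\Big(\frac1{s^2}+\frac1{3s}\Big).
$$
Let a dot denote $d/ds$. Both factors of $B$ are positive with negative
derivatives, so $\dot B<0$. Using $s'=2\phi\phi'$ and
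$\phi''=\phi\,(\omega-s)/(1-s)$, we find
\begin{align*}
\alpha'&=\frac{s(\omega-s)+(1+s/3)(\phi')^2}{(1-s)^{5/3}}
=\frac{s^2}{(1-s)^2}\,\beta,\\
\beta'&=2\phi\phi'\Big[\dot A+\frac{\omega-s}{1-s}B+\dot B\,(\phi')^2\Big]
=-\frac{2\mu}{s}\,\alpha+2\phi(\phi')^3\dot B .
\end{align*}
The last equality holds because
$$
(1-s)^{2/3}\Big[\dot A+\frac{\omega-s}{1-s}B\Big]
=-\frac{\omega-s}{3s}-\frac{\omega(1-s)}{s^2}
+\frac{\omega-s}{s^2}+\frac{\omega-s}{3s}=-\frac{\mu}{s}.
$$
Combining the formulas for $\alpha'$ and $\beta'$ with \eqref{system}, we obtain
\begin{equation}\label{key}
\big(\beta w+2\mu\alpha y\big)'=2\phi(\phi')^3\dot B(s)\,w .
\end{equation}
The coefficient of $w$ on the right is positive on $(0,\ell)$.

Since $w(0)=0$ and $w'(0)<0$, the function $w$ is negative just to the right of
$0$. Suppose that it has a first zero $b\in(0,\ell]$. Integrating \eqref{key}
over $(0,b)$ and using $w(0)=w(b)=\alpha(0)=0$ gives $\alpha(b)y(b)<0$. However,
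$\alpha(b)\le0$ by \eqref{shape}, and $y(b)\le0$ by \eqref{system} because
$w'(b)\ge0$. This contradiction shows that $w<0$ on $(0,\ell]$. Finally,
$v'(\ell)=w(\ell)/\phi(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-period} for even orbits]
Differentiating $\phi'(\ell)=0$ with respect to $M$ gives
$\partial_M\ell=-v'(\ell)/\phi''(\ell)>0$. Since $d\cE/dM=V'(M)>0$, we conclude
that $\partial_\cE T>0$.
\end{proof}

\begin{remark}
To find $\alpha$, try $\alpha=k(\phi)\phi'$ and define $\beta$ by
$\alpha'=s^2\beta/(1-s)^2$. The residual $\beta'+2\mu\alpha/s$ has one term
linear in $\phi'$ and one cubic in $\phi'$. Removing the linear term is a
first-order linear equation for $k$, which is solved by
$k=\phi(1-\phi^2)^{-2/3}$ for all $\omega$. The potential $V$, and with it the
logarithm, never enters.
\end{remark}

\subsection{Monotonicity for odd periodic waves}

\begin{proof}[Proof of Theorem \ref{th-period} for odd orbits]
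Let $\tau=T/4$, so that $\phi>0$ on $[0,\tau)$, $\phi(\tau)=0$, and
$\phi'(\tau)<0$. Suppose that $v(\tau)\ge0$. Then $v>0$ on $[0,\tau)$, and
\eqref{wronskian} gives $w(\tau)<0$. This contradicts
$w(\tau)=-\phi'(\tau)v(\tau)\ge0$. Hence $v(\tau)<0$. Differentiating
$\phi(\tau)=0$ with respect to $M$ gives
$\partial_M\tau=-v(\tau)/\phi'(\tau)<0$, and so $\partial_\cE T<0$.
\end{proof}

\begin{corollary}\label{cor-smooth}
For each family, $\omega\mapsto\phi_\omega\in X$ is $C^1$ and $N$ is real
analytic. The function $\psi=\partial_\omega\phi_\omega\in X$ satisfies
\begin{equation}\label{psi}
\cL_+\psi=-g,\qquad N'(\omega)=2\langle g,\psi\rangle=-2\langle\cL\psi,\psi\rangle .
\end{equation}
\end{corollary}

\begin{proof}
By Theorems \ref{th-existence} and \ref{th-period}, the equation $T=L$ has a
unique root $M$ for each admissible $\omega$, and $\partial_MT\ne0$ there. This
root is therefore analytic in $\omega$, so $\phi_\omega(x)$ is analytic in
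$(x,\omega)$. Differentiating \eqref{ode} and $Q(\phi_\omega)$ in $\omega$ gives
\eqref{psi}.
\end{proof}

\section{Spectral analysis near the periodic waves}\label{sec-4}

From now on $\phi=\phi_\omega$ and $\ell=L/2$. By \eqref{basic}, $\cL$
annihilates $K$ and $\langle\cL\phi,\phi\rangle<0$. The only other spectral
information we need is the following.

\begin{proposition}\label{prop-hyperplane}
For each wave there is a linear functional $\lambda$ on $X$ such that
$\lambda(h)=0$ implies $\langle\cL h,h\rangle\ge0$, with equality only if
$h\in K$.
\end{proposition}

We use Jacobi's classical factorization. Let $f\not\equiv0$ solve $-f''+Uf=0$ on
$[a,b]$, with $U$ continuous, and let the real function $p\in H^1(a,b)$ vanish at
every zero of $f$. Then
\begin{equation}\label{jacobi}
\int_a^b\big((p')^2+Up^2\big)\,dx
=\int_a^bf^2\Big[\Big(\frac pf\Big)'\Big]^2dx+\Big[\frac{f'}{f}\,p^2\Big]_a^b ,
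\end{equation}
where an endpoint at which $f$ vanishes contributes nothing. Indeed, away from
the zeros of $f$ the two integrands differ by $(p^2f'/f)'$. At a zero $x_1$ of
$f$ we have $p^2f'/f\to0$, because the zero is simple and $p(x)^2=o(|x-x_1|)$ by
the Cauchy--Schwarz inequality.

\subsection{Spectral analysis of even periodic waves}

\begin{proof}[Proof of Proposition \ref{prop-hyperplane} for the even wave]
Let $h=p+iq$. Formula \eqref{jacobi} on $[0,L]$ with $f=\phi$ gives
$\langle\cL_-q,q\rangle\ge0$, with equality only for $q\in\R\phi$.

Split $p=p_{\rm e}+p_{\rm o}$ into even and odd parts. Since $\phi$ is even,
$\langle\cL_+p,p\rangle$ is the sum of the forms of the two parts, and each of
these is twice an integral over $[0,\ell]$. The odd part vanishes at $0$ and
$\ell$. Thus \eqref{jacobi} with $f=\phi'$ gives
$\langle\cL_+p_{\rm o},p_{\rm o}\rangle\ge0$, with equality only for
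$p_{\rm o}\in\R\phi'$.

For the even part take $f=v+\varepsilon\phi'$, with $v$ from Section
\ref{sec-3}. By \eqref{shape} and Lemma \ref{lem-key}, a small $\varepsilon>0$
gives
$$
f(0)=1,\qquad f'(0)<0,\qquad f(\ell)<0,\qquad f'(\ell)<0 .
$$
Let $x_*$ be the unique zero of $f$ in $[0,\ell]$, and define
$\lambda(h)=p_{\rm e}(x_*)$. If $\lambda(h)=0$, then \eqref{jacobi} yields
$$
\frac12\langle\cL_+p_{\rm e},p_{\rm e}\rangle
=\int_0^\ell f^2\Big[\Big(\frac{p_{\rm e}}{f}\Big)'\Big]^2dx
+|f'(0)|\,p_{\rm e}(0)^2+\Big|\frac{f'(\ell)}{f(\ell)}\Big|\,p_{\rm e}(\ell)^2\ge0 .
$$
In the case of equality, $p_{\rm e}/f$ is constant on each side of $x_*$ and
vanishes at $0$ and $\ell$. Hence $p_{\rm e}=0$.
\end{proof}

\subsection{Spectral analysis of odd periodic waves}

\begin{proof}[Proof of Proposition \ref{prop-hyperplane} for the odd wave]
For $h=p+iq\in\mathcal Y$, both $p$ and $q$ vanish at $0$ and $\ell$, and each
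form is twice an integral over $[0,\ell]$. Since $\phi>0$ on $(0,\ell)$, formula
\eqref{jacobi} with $f=\phi$ gives $\langle\cL_-q,q\rangle\ge0$, with equality
only for $q\in\R\phi$.

The only zero of $\phi'$ in $[0,\ell]$ is $L/4$. Define $\lambda(h)=p(L/4)$. If
$\lambda(h)=0$, then \eqref{jacobi} with $f=\phi'$ gives
$\langle\cL_+p,p\rangle\ge0$. In the case of equality, $p/\phi'$ is constant on
each side of $L/4$ and vanishes at $0$ and $\ell$. Hence $p=0$.
\end{proof}

\section{Constrained energy minimization of periodic waves}\label{sec-5}

We can now treat the two families together.

\begin{lemma}\label{lem-orth}
Let $\chi,h\in X$ satisfy $\langle\cL\chi,\chi\rangle<0$ and
$\langle\cL\chi,h\rangle=0$. If $h\notin K$, then $\langle\cL h,h\rangle>0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-hyperplane}, $\lambda(\chi)\ne0$, so
$\lambda(h+c\chi)=0$ for some $c\in\R$. Then
$$
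0\le\langle\cL(h+c\chi),h+c\chi\rangle
=\langle\cL h,h\rangle+c^2\langle\cL\chi,\chi\rangle .
$$
If $\langle\cL h,h\rangle\le0$, then $c=0$ and equality holds, so $h\in K$.
\end{proof}

\subsection{The constrained Hessian}

\begin{proof}[Proof of Theorem \ref{th-stability}(a)]
The smoothness assertions are in Corollary \ref{cor-smooth}. By \eqref{psi},
$X_0=\{h\in X:\langle\cL\psi,h\rangle=0\}$, and this space contains $K$. If
$N'(\omega)>0$, then $\langle\cL\psi,\psi\rangle<0$, and Lemma \ref{lem-orth}
with $\chi=\psi$ gives the assertion.

Suppose that $N'(\omega)\le0$. Since $\langle g,\phi\rangle>0$, we can choose $c$
so that $h=\psi-c\phi\in X_0$. Evaluating the form on $c\phi=\psi-h$ gives
$$
\langle\cL h,h\rangle=c^2\langle\cL\phi,\phi\rangle+\tfrac12N'(\omega).
$$
This is negative if $N'(\omega)<0$. If $N'(\omega)=0$, then $c=0$, and the form
vanishes at $h=\psi$, which is not in $K$ because $\cL\psi\ne0$.
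\end{proof}

\subsection{The constrained energy}

\begin{proof}[Proof of Theorem \ref{th-stability}(b)]
For $\nu$ near $\omega$, put
$$
D(\nu)=\int_\omega^\nu\big(N(r)-N(\omega)\big)\,dr .
$$
Since $N$ is analytic, either it is constant or
$N(r)-N(\omega)\sim a(r-\omega)^m$ with $a\ne0$. Thus $N$ is strictly increasing
near $\omega$ if and only if $D>0$ in a punctured neighborhood of $\omega$.

Because $\phi_\nu$ is a critical point of $G_\nu$, we have
$\frac{d}{d\nu}G_\nu(\phi_\nu)=N(\nu)$. Consequently, if $u=\phi_\nu+h$ and
$Q(u)=N(\omega)$, Taylor's formula gives
\begin{equation}\label{expansion}
H(u)-H(\phi)=D(\nu)+G_\nu(\phi_\nu+h)-G_\nu(\phi_\nu)
=D(\nu)+\langle\cL h,h\rangle+o(\|h\|^2)
\end{equation}
as $(\nu,h)\to(\omega,0)$.

\smallskip
{\em Necessity.} Since $\langle g,\phi\rangle>0$, the implicit function theorem
gives $\sigma(\nu)\to0$ such that $u=(1+\sigma)\phi_\nu$ has mass $N(\omega)$.
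As $\langle\cL\phi,\phi\rangle<0$, formula \eqref{expansion} with
$h=\sigma\phi_\nu$ yields $H(u)-H(\phi)\le D(\nu)$ for $\nu$ near $\omega$.
If $u$ lies on the symmetry orbit of $\phi$, then $\phi_\nu=c\phi(\cdot+\xi)$
with $c$ real. In that case \eqref{ode} gives
$(1-\nu)(1-\phi^2)=(1-\omega)(1-c^2\phi^2)$, which forces $\nu=\omega$ because
$\phi^2$ is not constant. The strict minimality of $\phi$ therefore implies
$D(\nu)>0$ for all $\nu\ne\omega$ near $\omega$.

\smallskip
{\em Sufficiency.} Let
$$
Z=\{h\in X:\ \langle\cL\phi,h\rangle=0,\ \ \langle k,h\rangle=0
\text{ for all }k\in K\}.
$$
By Lemma \ref{lem-orth} with $\chi=\phi$, the form is positive on
$Z\setminus\{0\}$. It follows that $\langle\cL h,h\rangle\ge\kappa\|h\|^2$ on $Z$
for some $\kappa>0$. Otherwise there are $h_j\in Z$ with $\|h_j\|=1$,
$\langle\cL h_j,h_j\rangle\to0$, and $h_j\rightharpoonup h\in Z$. The functional
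$\langle\cL h,h\rangle-\|h\|^2$ is weakly sequentially continuous, so it equals
$-1$ at this limit. Hence $h\ne0$ and $\langle\cL h,h\rangle\le0$, a
contradiction.

Since $\langle\cL\phi,\psi\rangle=-\langle g,\phi\rangle\ne0$, we have
$X=Z\oplus K\oplus\R\psi$. For $u\in X$ near $\phi$, consider
$$
h=e^{i\theta}u(\cdot+\xi)-\phi_\nu ,
$$
with $\xi=0$ for the odd wave. The condition $h\in Z$ consists of $1+\dim K$
scalar equations for as many parameters. These equations are $C^1$, since the
translation can be moved onto the smooth functions that define $Z$. At $u=\phi$
and $(\theta,\xi,\nu)=(0,0,\omega)$, the derivatives of $h$ in the parameters
form a basis of $K\oplus\R\psi$, so the Jacobian is invertible. The implicit
function theorem gives parameters for which $h\in Z$, with
$(\nu,h)\to(\omega,0)$ as $u\to\phi$.

If also $Q(u)=N(\omega)$, then \eqref{expansion} and the invariance of $H$ and
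$Q$ give
$$
H(u)-H(\phi)\ge D(\nu)+\tfrac{\kappa}{2}\|h\|^2
$$
for $u$ close to $\phi$. When $N$ is strictly increasing near $\omega$, the right
side is positive unless $\nu=\omega$ and $h=0$, in which case $u$ lies on the
symmetry orbit of $\phi$.
\end{proof}

\end{document}
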